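\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cv}{c_{\rm v}}
\newcommand{\Vt}{\tilde V}
\newcommand{\as}{\alpha_*}
\newcommand{\ab}{\bar\alpha}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\li}[1]{\|#1\|_{L^\infty}}

\title{\bf\Large Sharp convergence rates toward stationary outflows\\
of a viscous heat-conductive gas:\\
upper bounds, asymptotic profile and optimality}
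\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of the outflow problem for an ideal
polytropic gas on the half line approach a small stationary solution, when
the initial perturbation is square integrable with the weight $(1+x)^\alpha$.
For the degenerate transonic flow, the weighted energy method gives the
uniform rate $t^{-\alpha/4}$ and cannot go beyond $\alpha=5$. We treat every
$\alpha\ge1$. The rate is $t^{-(\alpha+1)/4}$ for $\alpha<7$,
$t^{-2}(\log t)^{1/2}$ for $\alpha=7$, and $t^{-2}$ for $\alpha>7$, and none of
these exponents can be improved. For $\alpha>7$ the perturbation has an
explicit self-similar profile. For transonic flows which decay exponentially
in space, the threshold is $\alpha=3$ and the best rate is $t^{-1}$. For
supersonic flows and $\alpha\ge1/2$, the known rate $t^{-\alpha/2}$ is replaced
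by the sharp rate $t^{-\alpha/2-1/4}$. The transonic results are obtained by
comparing the sonic component of the perturbation with a radial heat flow in
five, respectively three, space dimensions.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Compressible Navier--Stokes equations; outflow problem;
degenerate boundary layer; optimal decay; asymptotic profile.
\item[{\it Mathematics Subject Classification:}] 35B35; 35B40; 76N15.
\end{description}

\section{Introduction and main result}

\subsection{Formulation of the problem}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous
heat-conductive ideal gas on $\R_+=(0,\infty)$ obey
\begin{equation}\label{nse}
U(V)_t+f(V)_x=g(V)_{xx},\qquad V=(\rho,u,\theta),
\end{equation}
where
\[
U=\begin{pmatrix}\rho\\ \rho u\\ \rho(\cv\theta+u^2/2)\end{pmatrix},\quad
f=\begin{pmatrix}\rho u\\ \rho u^2+p\\ \rho u(\cv\theta+u^2/2)+pu\end{pmatrix},\quad
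g=\begin{pmatrix}0\\ \mu u\\ \mu u^2/2+\kappa\theta\end{pmatrix}.
\]
Here $p=R\rho\theta$ and $\cv=R/(\gamma-1)$, with constants $R,\mu,\kappa>0$ and
$\gamma>1$. In the outflow problem one prescribes
\begin{equation}\label{ibc}
V(0,x)=V_0(x),\qquad u(t,0)=u_{\rm b}<0,\qquad \theta(t,0)=\theta_{\rm b}>0,
\end{equation}
where $V_0(x)$ tends to a state $V_+=(\rho_+,u_+,\theta_+)$ with
$\rho_+,\theta_+>0>u_+$ as $x\to\infty$.

Kawashima, Nakamura, Nishibata and Zhu \cite{knnz} constructed small
stationary solutions of this problem and proved that they are stable. For
initial perturbations with the weight $(1+x)^\alpha$ they obtained the
uniform rate $t^{-\alpha/2}$ in the supersonic case, and $t^{-\alpha/4}$ with
$1\le\alpha<2(1+\sqrt2)$ in the transonic case. They suggested that these
rates are optimal. Our purpose is to improve both rates, to remove the upper
bound on $\alpha$, and to prove matching lower bounds.

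\subsection{Dimensionless form}

Let $M_+=|u_+|/\sqrt{R\gamma\theta_+}$ be the Mach number at infinity. We assume
$M_+\ge1$ throughout. The scaling in \cite[Section 1.2]{knnz} preserves the
form of \eqref{nse} and allows us to take
\[
V_+=(1,-1,1),\qquad R=\frac1{\gamma M_+^2}.
\]
The boundary strength is $\delta:=|(u_{\rm b}+1,\theta_{\rm b}-1)|$. We also put
\[
\br:=(1,1,\gamma-1),\qquad \Gamma:=\frac{\gamma+1}2,\qquad
\nu:=\frac{\mu+\kappa(\gamma-1)^2}{2}.
\]

\subsection{Main results}

We start from two results of \cite{knnz}, whose statements we number as in
the arXiv version. For $M_+=1$, let $\mathcal M^0$ be the region of boundary
data defined there. It consists of a curve through $(-1,1)$, which is the
stable manifold of the stationary equations, and of the nearby points on one
side of this curve.

\begin{proposition}[{\cite[Proposition 1.1, Section 2.1, Lemma 2.2]{knnz}}]
\label{pro-st}
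Let $\delta$ be small, and let $(u_{\rm b},\theta_{\rm b})\in\mathcal M^0$ if
$M_+=1$. Then there is a stationary solution
$\Vt=(\tilde\rho,\tilde u,\tilde\theta)$ with these boundary values, and
\begin{equation}\label{st}
\Vt=V_+-z\br+O(z^2+\delta e^{-cx}),\qquad
\Vt_x=\frac{\Gamma}{2\nu}z^2\br+O(z^3+\delta e^{-cx}).
\end{equation}
If $M_+>1$, or if the boundary data lie on the stable manifold, then
$z\equiv0$. Otherwise $\Vt$ is called degenerate, and
\begin{equation}\label{z}
0<z(x)\le\frac{C\delta}{1+\delta x},\qquad z_x=-\frac\Gamma{2\nu}z^2+O(z^3).
\end{equation}
\end{proposition}

We write $\Phi=(\vp,\psi,\chi):=V-\Vt$, $\Psi:=(\psi,\chi)$, $\Phi_0:=V_0-\Vt$ and
\[
N(t):=\|\Phi(t)\|_{H^1},\qquad D_0(t)^2:=\vp(t,0)^2+\|\Phi_x(t)\|^2,\qquad
D^2:=D_0^2+\|\Psi_{xx}\|^2 .
\]
The initial data are called \emph{admissible} if $\Phi_0\in H^1$, if
$\rho_0\in\mathcal B^{1+\sigma_0}$ and $u_0,\theta_0\in\mathcal B^{2+\sigma_0}$ for some
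$\sigma_0\in(0,1)$, and if the compatibility conditions of orders $0$ and $1$
hold.

\begin{proposition}[{\cite[Theorem 1.2, Propositions 3.3 and 4.1]{knnz}}]
\label{pro-sb}
Let $\Vt$ be as above. For admissible data with $N(0)+\delta$ small, the
problem \eqref{nse}, \eqref{ibc} has a unique global classical solution with
$\Phi\in C([0,\infty);H^1)$. The functions $V,V_t,V_x,u_{xx},\theta_{xx}$ are
bounded and H\"older continuous on each strip $[0,T]\times\R_+$, and
\begin{equation}\label{apri}
N(t)^2+\int_s^tD(\tau)^2\,d\tau\le CN(s)^2\qquad(0\le s\le t).
\end{equation}
If $M_+>1$, $\alpha>0$ and $E_\alpha:=N(0)+|\Phi_0|_\alpha<\infty$, then
\begin{equation}\label{old}
N(t)\le CE_\alpha(1+t)^{-\alpha/2},
\end{equation}
where the smallness required of $N(0)+\delta$ may depend on $\alpha$.
\end{proposition}

In \cite[Section 3.2]{knnz} the function $z$ is replaced by
$\delta/(1+\delta x)$ in the dissipation. If $z$ is kept, the proof of
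\eqref{apri} uses no lower bound on $z$, so it covers all of $\mathcal M^0$.

For $M_+=1$ we set
\[
(k,\as):=\begin{cases}(2,7)&\text{if $\Vt$ is degenerate},\\
(0,3)&\text{if $z\equiv0$},\end{cases}
\]
so that $\as=2k+3$, and we define
\[
\varrho_\alpha(t):=\begin{cases}
(1+t)^{-\alpha/4}&(\alpha<\as),\\
(1+t)^{-\as/4}\{\log(2+t)\}^{1/2}&(\alpha=\as),\\
(1+t)^{-\as/4}&(\alpha>\as).\end{cases}
\]
The main result is the following.

\begin{theorem}\label{th-cv}
Let $\Vt$ be as in Proposition {\rm\ref{pro-st}}, and let the data be
admissible with $\Phi_0\in L^2_\alpha$. There is $\ep_1>0$, depending only on
$\alpha,\gamma,\mu,\kappa,M_+$, with the following properties.

{\rm(i)} If $M_+>1$, $\alpha>0$ and $N(0)+\delta\le\ep_1$, then
\begin{equation}\label{cv-sp}
\li{\Phi(t)}\le CE_\alpha(1+t)^{-\alpha/2-1/4}+CE_\alpha^2(1+t)^{-\alpha},
\end{equation}
with $C$ independent of the initial data.

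{\rm(ii)} If $M_+=1$, $\alpha\ge1$ and $N(0)+|\Phi_0|_1+\delta\le\ep_1$, then
\begin{equation}\label{cv-tr}
\|\Phi(t)\|_{H^1}\le C\varrho_\alpha(t),\qquad
\li{\Phi(t)}\le C(1+t)^{-1/4}\varrho_\alpha(t),
\end{equation}
with $C$ depending on $\alpha$, $\Vt$ and the initial data.
\end{theorem}

The rate stops improving at $\as$ because a self-similar wave takes over.
With $n:=k+3$, let
\[
W(t,x):=|S^{n-1}|\,(4\pi\nu t)^{-n/2}\,x\,e^{-x^2/(4\nu t)}.
\]
Its $L^2$ norm is a constant multiple of $t^{-\as/4}$. Define also
\begin{equation}\label{v}
v:=\bl\cdot\bigl(U(V)-U(\Vt)\bigr),\qquad
\bl:=\Bigl(\frac{\gamma+1}4,\frac\gamma2,\frac{\gamma-1}2\Bigr).
\end{equation}

\begin{theorem}\label{th-pr}
In Theorem {\rm\ref{th-cv}\,(ii)}, let $\alpha>\as$. Then the limit
$m:=\lim_{t\to\infty}\int_0^\infty x^{k+1}v(t,x)\,dx$ exists, and
\[
\lim_{t\to\infty}t^{\as/4}\,\|\Phi(t)-mW(t)\br\|=0 .
\]
\end{theorem}

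\begin{theorem}\label{th-op}
Fix $\Vt$ with $\delta<\ep_1$.

{\rm(i)} Let $M_+>1$ and $\alpha\ge1/2$. For every small $E>0$ there is $c>0$
such that, for each large $T$, some admissible data with $E_\alpha\le E$ give
$\li{\Phi(T)}\ge cT^{-\alpha/2-1/4}$.

{\rm(ii)} Let $M_+=1$, $\alpha\ge1$ and $0<b<1/2$. There are data satisfying the
assumptions of Theorem {\rm\ref{th-cv}\,(ii)} such that, for all large $t$,
\[
\min\bigl\{\|\Phi(t)\|,\ t^{1/4}\li{\Phi(t)}\bigr\}\ge c\,\varrho_\alpha(t)\times
\begin{cases}t^{-b}&(\alpha<\as),\\ (\log t)^{-b}&(\alpha=\as),\\
1&(\alpha>\as).\end{cases}
\]
In the last case one can take $\Phi_0\in C_c^\infty(\R_+)$, and $m\ne0$.
\end{theorem}

\begin{remark}
(i) For a degenerate flow, the uniform rate in \eqref{cv-tr} is
$t^{-(\alpha+1)/4}$ if $\alpha<7$ and $t^{-2}$ if $\alpha>7$. The hypothesis is
also weaker than that of \cite[Theorem 1.3]{knnz}, where
$\delta^{-1/2}\|\Phi_0\|_{H^1_\alpha}$ has to be small. We put no weight on the
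derivative, we need no factor $\delta^{-1/2}$, and $|\Phi_0|_\alpha$ may be large
when $\alpha>1$.
\\
(ii) On the stable manifold, even compactly supported perturbations may
decay no faster than $t^{-1}$. Hence for $\alpha>4$ the transonic rate of
\cite{knnz} must be read as a statement on degenerate flows, which is the
case treated in its proof.
\\
(iii) The bound \eqref{cv-sp} improves on $t^{-\alpha/2}$ for every $\alpha>0$,
but we do not claim that it is optimal for $\alpha<1/2$. Subsonic flows, large
$\delta$ and, in the transonic case, large $|\Phi_0|_1$ are not treated.
\end{remark}

\noindent{\bf Related results.}
For the isentropic outflow problem, stability is due to Kawashima, Nishibata
and Zhu \cite{knz}, and convergence rates to Nakamura, Nishibata and Yuge
\cite{nny}. Ueda, Nakamura and Kawashima \cite{unk} studied degenerate waves of
scalar laws. For a quadratic degeneracy, Kawashima and Kurata \cite{kk}
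extended the scalar rate $t^{-\alpha/4}$ to $\alpha<5$ by a sharp Hardy
inequality. They also showed that the linearized operator is not dissipative
in $L^2_\alpha$ for $\alpha>5$. Nakamura, Nishibata and Usami \cite{nnu} carried
the Hardy inequality method over to symmetric hyperbolic--parabolic systems.
To our knowledge, $t^{-\alpha/4}$ with $\alpha<5$ is the best transonic rate in
this line of work. Theorem \ref{th-cv} shows that the decay continues to
improve beyond the dissipative range.

For the system \eqref{nse}, large perturbations of non-degenerate flows were
handled by Qin \cite{qin} and by Wan, Wang and Zou \cite{wwz}, and more general
gases by Chen, Hong and Shi \cite{chs}. Wang, Wang and Yu \cite{wwy} recently
classified the stationary solutions of large amplitude. Green function
methods give decay rates for noncharacteristic boundary layers (Nguyen and
Zumbrun \cite{nz}) and for scalar degenerate shocks (Howard \cite{how}).

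We borrow the energy identity from \cite{knnz}, algebraic weights from
Kawashima and Matsumura \cite{km}, and the use of a bounded monotone weight for
transversal modes from Goodman \cite{good}. Estimating long waves by Duhamel's
formula and short waves by the dissipation is in the spirit of Schonbek's
Fourier splitting \cite{sch}.

\bigskip
\noindent{\bf Outline of the paper.}
Section \ref{sec-en} contains an estimate for $\Phi_t$, which settles the
supersonic case. In Section \ref{sec-w} we show that the weighted norms of a
transonic perturbation are controlled by its unweighted norm, for every
$\alpha\ge1$. In Section \ref{sec-tr} the unweighted norm is estimated through a
scalar equation for $v$, and Theorem \ref{th-cv}\,(ii) follows. The profile and
the transonic lower bounds are derived in Section \ref{sec-pr}.

\bigskip
\noindent{\bf Notations.}
Integrals without limits are over $\R_+$, and $\|\cdot\|$ is the norm of
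$L^2(\R_+)$. We put $\jx:=1+x$ and $a_+:=\max\{a,0\}$. The norm of $L^2_\alpha$
is $|\xi|_\alpha:=\|\jx^{\alpha/2}\xi\|$, and $H^1_\alpha$ is the corresponding
Sobolev space. The $\mathcal B^{s}$ are the H\"older spaces of bounded functions.
The number $\ep:=\delta+\sup_tN(t)$ is at most $C\ep_1$. The linear map
\[
\Pi\Phi:=(\vp-\psi,\ \chi-(\gamma-1)\psi)
\]
has kernel $\R\br$, and $|\Phi|\le C(|\psi|+|\Pi\Phi|)$. We often use the Hardy and
Schwarz inequalities in the form
\begin{equation}\label{hardy}
\|\jx^{-1}\xi\|+\li{\jx^{-1/2}\xi}\le C(|\xi(0)|+\|\xi_x\|).
\end{equation}
For $\xi=\Phi(t)$ the right-hand side is at most $CD_0(t)$, since $\Psi(t,0)=0$.

\section{Energy estimate}\label{sec-en}

The perturbation of the total flux,
$F:=f(V)-f(\Vt)-(g(V)-g(\Vt))_x$, satisfies
\begin{equation}\label{F}
F_x=-U'(V)\Phi_t,\qquad
F=f'(V_+)\Phi+O\bigl(|\Phi_x|+\delta(1+\delta x)^{-1}|\Phi|+|\Phi|^2\bigr).
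\end{equation}
The gain of $t^{-1/4}$ in the uniform norm rests on the next proposition.

\begin{proposition}\label{pro-sm}
Let $M_+\ge1$ and let $\ep$ be small. If $s\ge0$, $\ell\ge1$, $\ell N(s)^4\le1$ and
$t\ge s+\ell$, then
\[
\|F_x(t)\|\le C\ell^{-1/2}N(s),\qquad D_0(t)+\li{F(t)}\le C\ell^{-1/4}N(s).
\]
\end{proposition}

\subsection{Two energy identities}

Let $\Omega(s):=s-1-\log s$ and
$\cE:=R\tilde\theta\,\Omega(\tilde\rho/\rho)+\psi^2/2
+\cv\tilde\theta\,\Omega(\theta/\tilde\theta)$, which is comparable to $|\Phi|^2$.
We take from \cite[proofs of Lemmas 3.4, 3.8, 4.2 and 4.6]{knnz} the identity
\begin{equation}\label{id0}
(\rho\cE)_t-(G+B)_x+\mu\frac{\tilde\theta}{\theta}\psi_x^2
+\kappa\frac{\tilde\theta}{\theta^2}\chi_x^2=I,
\end{equation}
where $G=-\rho u\cE-(p-R\tilde\rho\tilde\theta)\psi$ and
$B=\mu\psi\psi_x+\kappa\chi\chi_x/\theta$, together with the expansions
\begin{align}
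G&=q(\Phi)+zq_1(\Phi)+O(|\Phi|+z^2+\delta e^{-cx})|\Phi|^2,\label{G}\\
I&=-z^2q_2(\Phi)+O(\ep z^2+\delta e^{-cx})|\Phi|^2+O(|\Vt_x||\Phi||\Psi_x|).\notag
\end{align}
The quadratic forms are
\begin{align*}
2q&=R(\vp-\psi)^2+\cv(\chi-(\gamma-1)\psi)^2+(1-M_+^{-2})\psi^2,\\
2\gamma q_1&=(3-\gamma)\vp^2+\chi^2+2(\gamma-1)\vp\psi+2\psi\chi,\\
(4\gamma\nu/\Gamma)\,q_2&=(\gamma-1)(\vp-\psi)^2+(\psi+\chi)^2+\gamma\psi^2 .
\end{align*}
Thus $q(\Phi)\ge c|\Pi\Phi|^2$. Since $q_1(\br)=\Gamma>0$, we have
$q_1(\Phi)\ge-C|\Pi\Phi|^2$. Since $q_2$ is positive definite,
\begin{equation}\label{I}
I\le C\delta e^{-cx}|\Phi|^2+C|\Vt_x||\Phi||\Psi_x|,\qquad
|\Vt_x|\le C\min\{\delta\jx^{-1},\jx^{-2}\}.
\end{equation}
At $x=0$ we have $B=0$ and $G\ge c\vp^2$.

The second identity concerns $Z:=\Phi_t=(\rho_t,u_t,\theta_t)$. Differentiate in
$t$ the equations
\begin{gather*}
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p_x=\mu u_{xx},\\
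\cv\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\mu u_x^2,
\end{gather*}
multiply the results by $R\rho_t/\rho$, $u_t/\theta$ and $\theta_t/\theta^2$
respectively, and add. This gives
\begin{equation}\label{id1}
H_t-(\hat G+\hat B)_x+\frac\mu\theta u_{tx}^2+\frac\kappa{\theta^2}\theta_{tx}^2
+P(V,V_x;Z)=O\bigl(|Z||\Psi_t|^2+|V_x||\Psi_t||\Psi_{tx}|\bigr),
\end{equation}
where
\begin{gather*}
H:=\frac{R\rho_t^2}{2\rho}+\frac{\rho u_t^2}{2\theta}
+\frac{\cv\rho\theta_t^2}{2\theta^2},\qquad
\hat G:=-uH-\frac{p_tu_t}\theta,\qquad
\hat B:=\frac{\mu u_tu_{tx}}\theta+\frac{\kappa\theta_t\theta_{tx}}{\theta^2},\\
\begin{aligned}
P:={}&\rho_x\frac{R\rho_tu_t}{\rho}
+u_x\Bigl(\frac{(\rho u)_tu_t}\theta+\frac{p_t\theta_t}{\theta^2}\Bigr)\\
&+\frac{\theta_x}{\theta^2}\Bigl(\frac{\rho uu_t^2}{2}+p_tu_t
+\frac{\cv\rho u\theta_t^2}{\theta}+\cv(\rho u)_t\theta_t\Bigr).
\end{aligned}
\end{gather*}
We note that $\hat G=q(Z)+O(\ep)|Z|^2$. The form $P$ is linear in $V_x$ and
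quadratic in $Z$. The multipliers were chosen so that it has no term in
$\rho_t^2$; hence
\begin{equation}\label{P1}
|P(V,\Phi_x;Z)|\le C|\Phi_x||Z||\Psi_t| .
\end{equation}
For $M_+=1$, substitution of $V=V_+$ and $V_x=\br$ gives
\begin{equation}\label{P2}
P(V_+,\br;Z)=\Gamma u_t^2+u_t\bigl(\theta_t-(\gamma-1)u_t\bigr)\ge-C|\Pi Z|^2 .
\end{equation}

To justify the use of \eqref{id1}, one works with the quotients
$Z^h=(V(t+h)-V(t))/h$, which converge to $Z$ in $L^2((0,T)\times\R_+)$. They solve
the differentiated system with some coefficients shifted in time, and the
product rule can be arranged so that the coefficients of the $x$-derivative of
the density quotient are not shifted. By the H\"older continuity of
$V,V_t,V_x$, the additional terms are $o(1)|Z^h|(|Z^h|+|\partial_x(Z^h_2,Z^h_3)|)$,
uniformly on $[0,T]\times\R_+$. They disappear from the integrated estimates as
$h\to0$.

\subsection{Estimates for time derivative}

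\begin{lemma}\label{lm-w}
There is a weight $w_0(x)\in[1/2,1]$, with $1-w_0=O(\jx^{-1})$, such that for
small $\ep$
\[
\frac d{dt}\int w_0H\,dx\le CD^{4/3}\int w_0H\,dx,\qquad
\frac d{dt}\int w_0\rho\cE\,dx\le0 .
\]
\end{lemma}

\begin{proof}
Let $\zeta:=(L_2+x)^{-1}$ and $w_0:=1-L_1\zeta$, where $2\le2L_1\le L_2$ and
$\delta L_2\le1$. Then $w_0'=L_1\zeta^2$, $z\le C\zeta$ and
$z^3+\delta e^{-cx}\le C\delta L_2^2\zeta^2$. By \eqref{st} and \eqref{P2},
\[
P(V,\Vt_x;Z)\ge-C\zeta^2|\Pi Z|^2-C\ep L_2^2\zeta^2|Z|^2 .
\]
Since $\Psi_t(t,0)=0$, we have $\|\zeta\Psi_t\|\le2\|\Psi_{tx}\|$, and
$\hat G+\hat B\ge0$ at $x=0$. Multiplying \eqref{id1} by $w_0$ and using
\eqref{P1}, we get
\begin{align*}
&\frac d{dt}\int w_0H\,dx+cL_1\|\zeta\Pi Z\|^2+c\|\Psi_{tx}\|^2\\
&\quad\le C\|\zeta\Pi Z\|^2+C\Bigl(\frac{L_1}{L_2}+\delta\Bigr)\|\Psi_{tx}\|^2
+C\ep L_2^2\|\zeta Z\|^2\\
&\qquad+C\li{\Psi_t}\bigl\{(\|\Phi_x\|+\|Z\|)\|Z\|+\|\Phi_x\|\|\Psi_{tx}\|\bigr\},
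\end{align*}
with $c,C$ independent of $L_1,L_2$. Moreover
$\|\zeta Z\|\le C(\|\zeta\Pi Z\|+\|\Psi_{tx}\|)$. We choose first $L_1$ large, then $L_2$
large, and then $\ep$ small. The middle line is then absorbed by the left-hand
side. By $\li{\Psi_t}^2\le2\|Z\|\|\Psi_{tx}\|$ and Young's inequality, the last line
is at most a small multiple of $\|\Psi_{tx}\|^2$ plus
\[
C\bigl\{(\|\Phi_x\|+\|Z\|)^{4/3}+\|\Phi_x\|^4\bigr\}\|Z\|^2 .
\]
The equations and \eqref{hardy} give $\|Z\|\le CD$, and $\|\Phi_x\|\le\min\{1,D\}$.
This proves the first inequality.

For the second, apply the same computation to \eqref{id0}, with $(\Phi,\Psi)$ in
place of $(Z,\Psi_t)$. Now $G=q(\Phi)+O(\ep)|\Phi|^2$, and
$I\le C\delta(L_2^2\zeta^2|\Phi|^2+|\Psi_x|^2)$ by \eqref{I}. Hence the last line does
not occur.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pro-sm}}]
By \eqref{apri} and H\"older's inequality,
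$\int_{t-\ell}^tD^{4/3}d\tau\le C(\ell N(s)^4)^{1/3}\le C$. Lemma \ref{lm-w} thus
yields $\|\Phi_t(t)\|\le C\|\Phi_t(\tau)\|\le CD(\tau)$ for almost all
$\tau\in(t-\ell,t)$. No value of $t$ is excluded, by Fatou's lemma and the
continuity of $\Phi_t$. Averaging in $\tau$ gives
$\|\Phi_t(t)\|\le C\ell^{-1/2}N(s)$. The bounds for $F$ follow from \eqref{F},
$\|F\|\le CN$ and $\li F^2\le2\|F\|\|F_x\|$.

Next we integrate \eqref{id0} in $x$ at time $t$, and we solve the continuity
equation for $\vp_x$. With \eqref{I} and \eqref{hardy} this gives
\[
\vp(t,0)^2+\|\Psi_x\|^2\le C\|\Phi\|\|\Phi_t\|+C\delta D_0^2,\qquad
\|\vp_x\|\le C(\|\Phi_t\|+\|\psi_x\|+\delta D_0).
\]
Therefore $D_0^2\le C(\|\Phi\|+\|\Phi_t\|)\|\Phi_t\|\le C\ell^{-1/2}N(s)^2$.
\end{proof}

\subsection{Estimates for supersonic flow}

\begin{proof}[Proof of Theorem {\rm\ref{th-cv}\,(i)}]
The characteristic speeds at $V_+$ are $-1$ and $-1\pm1/M_+$, so $f'(V_+)$ is
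invertible. Thus \eqref{F} gives $|\Phi|\le C(|F|+|\Phi_x|)$. From
\begin{equation}\label{loc}
|\Phi(x)|\le\|\Phi\|_{L^2(x,x+1)}+\|\Phi_x\|
\end{equation}
we obtain $\li\Phi\le C(\li F+D_0)$. For $t\ge2$, Proposition \ref{pro-sm} with
$s=t/2$ and $\ell=\min\{t/2,N(t/2)^{-4}\}$ now shows
\[
\li{\Phi(t)}\le Ct^{-1/4}N(t/2)+CN(t/2)^2 .
\]
We conclude by \eqref{old}. For $t\le2$, \eqref{apri} suffices.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th-op}\,(i)}]
Choose vectors with $\bl_0f'(V_+)=-\bl_0U'(V_+)$ and $\bl_0U'(V_+)\br_0=1$. Then
$v_0:=\bl_0\cdot(U(V)-U(\Vt))$ satisfies
\[
\partial_tv_0-\partial_xv_0=\partial_x^2\,O(|\Phi|)+\partial_x\,O(e^{-cx}|\Phi|+|\Phi|^2).
\]
Fix $0\le\xi\in C_c^\infty(0,1)$ with $\xi\not\equiv0$. For $L\ge1$, $T\ge L^2$ and
small $\vt>0$, put
\[
\ell:=L\sqrt T,\quad \zeta(t,x):=\xi\Bigl(\frac{x+t-2T}\ell\Bigr),\quad
N_0:=\vt T^{-\alpha/2},\quad \Phi_0:=N_0\ell^{-1/2}\zeta(0,\cdot)\br_0 .
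\]
These data are admissible, $E_\alpha\le C\vt$, and $N(t)\le CN_0$. At $t=0$ we have
$\int\zeta v_0\,dx\ge cN_0\ell^{1/2}$. On $[0,T]$ the function $\zeta$ is supported in
$x\ge T$, so this integral changes by at most
\[
CT\bigl(\ell^{-3/2}N_0+e^{-cT}N_0+\ell^{-1}N_0^2\bigr)
\le CN_0\ell^{1/2}\bigl(L^{-2}+Te^{-cT}+L^{-3/2}\bigr).
\]
Here we used $T^{1/4}N_0\le1$, which holds because $\alpha\ge1/2$. For a large
fixed $L$ we get $\ell\li{\Phi(T)}\ge cN_0\ell^{1/2}$, as claimed.
\end{proof}

\section{Weighted energy estimate}\label{sec-w}

From now on the assumptions of Theorem \ref{th-cv}\,(ii) are in force. We
measure the perturbation on the parabolic scale by
\[
\omega_t(x):=1+\frac x{\sqrt t},\qquad A(t):=N(t)+\|\omega_t^{\alpha/2}\Phi(t)\|
\qquad(t\ge1),
\]
and we put $Q:=|\Pi\Phi|+\jx^{-1/2}|\Phi|$.

\begin{proposition}\label{pro-w}
{\rm(i)} For $\tau\ge1$,
\begin{equation}\label{dyad}
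\sup_{\tau\le t\le2\tau}A(t)^2+\int_\tau^{2\tau}
\bigl(D^2+\tau^{-1/2}\|\omega_\tau^{(\alpha-1)/2}Q\|^2\bigr)\,dt\le CA(\tau)^2 .
\end{equation}
{\rm(ii)} Let $0<a<\alpha$ and $t_0\ge1$. If $N(t)\le M(t_0/t)^{a/4}$ on $[t_0,T]$,
then $A(t)\le C(A(t_0)+M)(t_0/t)^{a/4}$ on $[t_0,T]$.
\\
{\rm(iii)} If $\alpha>1$, then $t^{1/4}A(t)\to0$ as $t\to\infty$.
\\
The constants do not depend on the solution or on $\tau,t_0,T$.
\end{proposition}

By \eqref{G}, $G\ge c|\Pi\Phi|^2-C|\psi|^3-C\jx^{-2}|\Phi|^2$. For a bounded Lipschitz
weight $w\ge0$ with $w'\ge0$, \eqref{id0} and \eqref{I} therefore imply
\begin{multline}\label{master}
\frac d{dt}\int w\rho\cE\,dx+c\int\bigl(w'|\Pi\Phi|^2+w|\Psi_x|^2\bigr)dx\\
\le-\int w'B\,dx+C\int w'|\psi|^3dx+C\int\bigl(w'\jx^{-2}+w\jx^{-4}\bigr)|\Phi|^2dx .
\end{multline}
Take $w=\min\{\jx^\alpha,j\}$, so that $w'\le\alpha w$, apply Gronwall's inequality,
and let $j\to\infty$. This shows that $|\Phi|_\alpha$ is locally bounded in $t$ and
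that $|\Psi_x|_\alpha$ is locally square integrable. By truncation in \eqref{id0},
the integrals $\int w\rho\cE\,dx$ with $w=x$ and $w=\omega_\tau^\alpha$ are then
absolutely continuous in $t$ and satisfy \eqref{master}.

\begin{lemma}\label{lm-crit}
If $\ep_1$ is small, then $|\Phi(t)|_1\le1$ for all $t$, and $t^{1/4}N(t)\to0$.
\end{lemma}

\begin{proof}
Take $w=x$ in \eqref{master}. The last term is at most $CD_0^2$. With
$Y(\chi,\tilde\theta):=\int_0^\chi s(\tilde\theta+s)^{-1}ds$ we have
$B=(\mu\psi^2/2+\kappa Y)_x+O(|\tilde\theta_x|\chi^2)$, so $|\int B\,dx|\le CD_0^2$.
Ladyzhenskaya's inequality for radial functions on $\R^2$ reads
$\|x^{1/2}\psi^2\|\le C\|x^{1/2}\psi\|\|x^{1/2}\psi_x\|$. Hence
\[
\int|\psi|^3dx\le3\int x\psi^2|\psi_x|\,dx\le C\|x^{1/2}\psi\|\,\|x^{1/2}\psi_x\|^2 .
\]
This term is absorbed as long as $|\Phi|_1$ is small. By \eqref{apri} and
continuity in $t$,
\[
\sup_t|\Phi(t)|_1^2+\int_0^\infty\bigl(\|\Pi\Phi\|^2+\|x^{1/2}\Psi_x\|^2\bigr)dt\le C\ep_1^2 .
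\]
Since $\|\psi\|^2\le2\|x^{1/2}\psi\|\|x^{1/2}\psi_x\|$, the function
$N^4\le C(\|x^{1/2}\psi_x\|^2+\|\Pi\Phi\|^2+D^2)$ is integrable. By \eqref{apri},
$tN(t)^4\le C\int_{t/2}^tN^4d\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pro-w}}]
Let $w=\omega_\tau^\alpha$, so that
$w'=\alpha\tau^{-1/2}\omega_\tau^{\alpha-1}\le\alpha\jx^{-1}w$. Put
\[
X_0:=\|\jx^{-1}w^{1/2}\Phi\|,\qquad X_1:=\|w^{1/2}\Psi_x\|,\qquad
Y_\tau:=\int w\rho\cE\,dx .
\]
Then $|\int w'B\,dx|\le CX_0X_1$ and $\li{\jx^{-1}w\psi^2}\le C(X_0^2+X_0X_1)$. The
latter gives
\[
\int w'|\psi|^3dx\le C|\psi|_1X_0(X_0^2+X_0X_1)^{1/2}.
\]
By Lemma \ref{lm-crit} and Young's inequality, \eqref{master} becomes
\begin{equation}\label{Y}
Y_\tau'+c\tau^{-1/2}\|\omega_\tau^{(\alpha-1)/2}\Pi\Phi\|^2\le CX_0^2 .
\end{equation}
We do not try to absorb $X_0^2$ by the dissipation, which is the step that
restricts $\alpha$ in \cite{knnz,kk}. Instead we split the integral at
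$\jx^2=t/\vt$. For $t\ge\tau$ and any $\vt>0$, \eqref{hardy} gives
\begin{equation}\label{X}
X_0^2\le C\vt t^{-1}Y_\tau+C_\vt(t/\tau)^{\alpha/2}D_0^2 .
\end{equation}

On $[\tau,2\tau]$, Gronwall's inequality and \eqref{apri} now bound $Y_\tau$,
$\int X_0^2dt$ and the time integral of the second term of \eqref{Y} by
$CA(\tau)^2$. Since $\|w^{1/2}\jx^{-1/2}\Phi\|^2\le CY_\tau^{1/2}X_0$, this proves (i).

Next take $\tau=t_0$ and any $a'\in(0,\alpha)$. For small $\vt$, \eqref{Y} and
\eqref{X} give
\[
Y_{t_0}'\le\frac{\alpha-a'}{2t}Y_{t_0}+C(t/t_0)^{\alpha/2}D^2 .
\]
We integrate this and use
$\omega_t^\alpha\le C+C(t_0/t)^{\alpha/2}\omega_{t_0}^\alpha$ to obtain
\[
A(t)^2\le CN(t)^2+C(t_0/t)^{a'/2}A(t_0)^2+C\int_{t_0}^t(s/t)^{a'/2}D(s)^2ds .
\]
Split the integral into dyadic intervals, on which
$\int_\tau^{2\tau}D^2ds\le CN(\tau)^2$. The choice $a'>a$ yields (ii). The choice
$a'>1$, together with Lemma \ref{lm-crit}, yields (iii).
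\end{proof}

\section{Convergence rate for transonic flow}\label{sec-tr}

In the rest of the paper, constants may depend on $\Vt$ and $\alpha$. No
smallness condition on $\ep_1$ will involve such constants.

\subsection{Reformulation as a scalar problem}

For $M_+=1$ the kernel of $f'(V_+)$ is $\R\br$. Direct computation gives
\begin{gather*}
\bl\,f'(V_+)=0,\qquad \bl\cdot f''(V_+)(\br,\br)=\Gamma,\qquad
\bl\cdot g'(V_+)\br=\nu,\\
\bl\cdot U'(V_+)\Phi=\frac{\vp+\gamma\psi+\chi}{2\gamma}.
\end{gather*}
In particular $\bl\cdot U'(V_+)\br=1$. For small $\ep$, the function $v$ of
\eqref{v} therefore satisfies
\begin{equation}\label{vPhi}
\begin{gathered}
c|\Phi|\le|v|+|\Pi\Phi|\le C|\Phi|,\qquad |v(t,0)|+\|v_x\|\le CD_0,\\
\Phi=v\br+O(|\Pi\Phi|+\jx^{-1}|\Phi|+|\Phi|^2).
\end{gathered}
\end{equation}
By \eqref{nse},
\begin{equation}\label{eqv}
v_t=\nu v_{xx}+k\nu(v/x)_x+(R_1)_{xx}-(R_2)_x,
\end{equation}
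where
\[
R_1:=\bl\cdot(g(V)-g(\Vt))-\nu v,\qquad R_2:=\bl\cdot(f(V)-f(\Vt))+k\nu v/x .
\]
If $\Vt$ is degenerate, \eqref{z} gives $1/z=\Gamma x/(2\nu)+O(\log(2+x))$. So in
both cases $\Gamma z=k\nu/x+O(kx^{-1}\jx^{-7/8})$ for $x>0$. By \eqref{st},
\[
\bl\cdot f'(\Vt)\Phi=-z\,\bl\cdot f''(V_+)(\br,\Phi)+O(z^2+e^{-cx})|\Phi| .
\]
As $\Phi-\psi\br$ is a linear function of $\Pi\Phi$, the leading terms in $\psi$ cancel
in $R_1$ and $R_2$. With constant row vectors $\Lambda_1,\Lambda_2$ we obtain
\begin{equation}\label{R}
\begin{aligned}
R_1&=\Lambda_1\Pi\Phi+O(\jx^{-1}|\Phi|+|\Phi|^2),\\
R_2&=\frac kx\Lambda_2\Pi\Phi+O\Bigl(\frac kx\jx^{-7/8}|\Phi|+e^{-cx}|\Phi|+|\Phi|^2\Bigr).
\end{aligned}
\end{equation}

Without $R_1$ and $R_2$, equation \eqref{eqv} says that $v/x$ is a radial
solution of the heat equation in $\R^n$, $n=k+3$. We accordingly define
$(S(t)\xi)(x):=\int K(t,x,y)\xi(y)\,dy$, where
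\begin{equation}\label{K}
K(t,x,y):=\frac{x\,y^{k+1}}{(4\pi\nu t)^{n/2}}\int_{S^{n-1}}
\exp\Bigl(-\frac{|x\mathbf e_1-y\mathbf e|^2}{4\nu t}\Bigr)d\mathbf e .
\end{equation}
This kernel is positive and satisfies
\begin{equation}\label{Kprop}
K_t=\nu\Bigl(K_{yy}-\frac kyK_y\Bigr),\qquad K|_{y=0}=0,\qquad\int Ky\,dy=x .
\end{equation}
The next proposition shows that $S(t)$ governs the long waves of $v$. Put
\begin{gather*}
\ab:=\min\{\alpha,\as\},\qquad \eta:=\frac{\min\{1,\ab-1\}}{16},\qquad
\lambda_1:=\min\Bigl\{\frac\alpha4+\eta,\frac\as4\Bigr\},\\
\Delta(t):=t^{-1/4}+t^{1/4}A(t).
\end{gather*}

\begin{proposition}\label{pro-main}
Let $\alpha>1$. There are $\ep_*,C>0$, depending only on $\alpha$ and $\Vt$, such
that if $\Delta(t_0)\le\ep_*$, then for $t\ge t_0$ and $1\le h\le t$
\begin{gather}
A(t)\le CA(t_0)(t_0/t)^{\ab/4-\eta},\label{m1}\\
\|S(h)v(t)-S(t+h-t_0)v(t_0)\|\le C\frac th\,\Delta(t_0)A(t_0)(t_0/t)^{\lambda_1}.
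\label{m2}
\end{gather}
\end{proposition}

\subsection{Estimates for the kernel}

Let $[x]_t:=\min\{1,x/\sqrt t\}$. For $j=0,1,2$ and a small $c>0$, put
\[
K_j(t,x,y):=t^{-(1+j)/2}[x]_t[y]_t^{(k+1-j)_+}e^{-c(x-y)^2/t},\qquad
\beta_j:=2(k+1-j)_++1 .
\]
Let $\cK_j(t)$ be the integral operator with kernel $K_j$. Note that
$\beta_0=\as$.

\begin{lemma}\label{lm-K}
{\rm(i)} We have $|\partial_y^jK|\le CK_j$ and $k|K_y|/y\le CK_2$. If $t,y\ge1$, then
$K_2\le K_1$.
\\
{\rm(ii)} For $\sigma\ge\tau\ge1$, $\beta\ge0$ and $\beta\ne\beta_j$,
\[
\|\cK_j(\sigma)\xi\|\le C\sigma^{-j/2}(\tau/\sigma)^{\min\{\beta,\beta_j\}/4}
\|\omega_\tau^{\beta/2}\xi\| .
\]
For $\beta=\beta_j$ this holds with the extra factor $\{\log(2\sigma/\tau)\}^{1/2}$.
\\
{\rm(iii)} For $h\ge1$,
\[
h^{-1/2}\|\xi-S(h)\xi\|+\li{\xi-S(1)\xi}\le C(|\xi(0)|+\|\xi_x\|).
\]
\end{lemma}

\begin{proof}
(i) By scaling we may take $t=1$ in the first estimate. Since
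$|x\mathbf e_1-y\mathbf e|^2=(x-y)^2+xy|\mathbf e_1-\mathbf e|^2$, the integral in
\eqref{K} and its first two $y$-derivatives are bounded by
$C(1+xy)^{-(k+2)/2}e^{-2c(x-y)^2}$. Also $\jx\jy\le2(1+xy)(1+|x-y|)$. Therefore
\[
|\partial_y^jK|\le C[x]_1[y]_1^{(k+1-j)_+}(\jy/\jx)^{k/2}(1+|x-y|)^{(k+2)/2}
e^{-2c(x-y)^2}\le CK_j .
\]
The other two assertions follow from the definition of $K_j$.

(ii) By Young's inequality, the region $y>\sqrt\sigma$ contributes at most
$C\sigma^{-j/2}(\tau/\sigma)^{\beta/4}\|\omega_\tau^{\beta/2}\xi\|$. By the Minkowski and
Schwarz inequalities, the region $y<\sqrt\sigma$ contributes at most
\[
C\sigma^{-j/2-\beta_j/4}\Bigl(\int_0^{\sqrt\sigma}y^{\beta_j-1}\omega_\tau^{-\beta}dy
\Bigr)^{1/2}\|\omega_\tau^{\beta/2}\xi\| .
\]
The substitution $y=\sqrt\tau\,y'$ gives the claim.

(iii) By the last identity in \eqref{Kprop},
\[
S(h)\xi(x)-\xi(x)=\int K\,(\xi(y)-\xi(x))\,dy-\frac{\xi(x)}x\int K\,(y-x)\,dy .
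\]
By the Gaussian bound, the first term is at most $Ch^{1/2}\|\xi_x\|$ in $L^2$ and
$Ch^{1/4}\|\xi_x\|$ in $L^\infty$. The second is bounded pointwise by
$Ch^{1/2}[x]_h|\xi|/x\le Ch^{1/2}\jx^{-1}|\xi|$. We conclude by \eqref{hardy}.
\end{proof}

\subsection{Estimates in Sobolev norm}

We test \eqref{eqv} with $K(t+h-s,x,y)$. No boundary term appears, because $K$
and $g(V)-g(\Vt)$ both vanish at $y=0$. With $K$ evaluated at time
$\sigma:=t+h-s$, \eqref{Kprop} gives
\begin{equation}\label{duh}
S(h)v(t)=S(t+h-t_0)v(t_0)+\int_{t_0}^t\!\!\int(K_{yy}R_1+K_yR_2)\,dy\,ds .
\end{equation}
For $h\ge1$, \eqref{R} and Lemma \ref{lm-K}\,(i) show that
\begin{multline}\label{integrand}
K_{yy}R_1+K_yR_2=\Bigl(K_{yy}\Lambda_1+\frac kyK_y\Lambda_2\Bigr)\Pi\Phi\\
+O\bigl(K_2\jy^{-7/8}|\Phi|+K_1e^{-cy}|\Phi|+K_1|\Phi|^2\bigr).
\end{multline}
Here $K_2|\Phi|^2$ has been included in the first error term for $y\le1$ and in
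the last one for $y\ge1$.

\begin{lemma}\label{lm-duh}
Let $\lambda:=\min\{\alpha+1,\as\}/4$. For $1\le t_0\le t$ and $1\le h\le t$,
\[
\|S(h)v(t)-S(t+h-t_0)v(t_0)\|\le C\frac th\sum_\tau(\tau/t)^\lambda\Delta(\tau)A(\tau),
\]
where the sum is over $\tau=2^it_0<t$, $i=0,1,\dots$.
\end{lemma}

\begin{proof}
By \eqref{integrand}, we have to integrate in $s$ the quantity
\begin{equation}\label{three}
\|\cK_2(\sigma)Q\|+\|\cK_1(\sigma)(e^{-cy}|\Phi|)\|+\|\cK_1(\sigma)|\Phi|^2\| .
\end{equation}
From \eqref{dyad} and $\li\Phi^2\le2ND$ we have
\begin{equation}\label{three2}
\begin{gathered}
\int_\tau^{2\tau}\|\omega_\tau^{(\alpha-1)/2}Q\|\,ds\le C\tau^{3/4}A(\tau),\qquad
\int_\tau^{2\tau}D_0\,ds\le C\tau^{1/2}A(\tau),\\
\int_\tau^{2\tau}\|\omega_\tau^{\alpha/2}|\Phi|^2\|\,ds\le C\tau^{3/4}A(\tau)^2 .
\end{gathered}
\end{equation}
By Minkowski's inequality and \eqref{hardy}, the middle term of \eqref{three} is
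at most $C\sigma^{-3/4-k/2}D_0=C\sigma^{-\as/4}D_0$.

Suppose $\tau\le t/4$ and $s\in[\tau,2\tau]$. Then $\sigma\ge t/2$. We apply Lemma
\ref{lm-K}\,(ii) with $(j,\beta)=(2,\alpha-1)$ and $(1,\alpha)$. In both cases
$\beta_j+2j\ge\as\ge4\lambda$ and $\beta+2j>\alpha+1\ge4\lambda$. The strict inequality
absorbs the logarithm when $\beta=\beta_j$. So \eqref{three} is at most
\[
C(\tau/t)^\lambda\bigl(\tau^{-1}\|\omega_\tau^{(\alpha-1)/2}Q\|+\tau^{-3/4}D_0
+\tau^{-1/2}\|\omega_\tau^{\alpha/2}|\Phi|^2\|\bigr).
\]
By \eqref{three2}, its integral over $[\tau,2\tau]$ is at most
$C(\tau/t)^\lambda\Delta(\tau)A(\tau)$.

If $\tau>t/4$, we use only $\sigma\ge h$. Then \eqref{three} is at most
$C(h^{-1}\|Q\|+h^{-3/4}D_0+h^{-1/2}\||\Phi|^2\|)$. Its integral over
$[\tau,\min\{2\tau,t\}]$ is at most $C(t/h)\Delta(\tau)A(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pro-main}}]
Let $0<\vt\le1$ and $\vt t\ge1$. By \eqref{vPhi} and Lemma \ref{lm-K}\,(iii),
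\[
N(t)\le C\bigl(\|S(\vt t)v(t)\|+(\vt t)^{1/2}D_0(t)+\|\Pi\Phi(t)\|\bigr).
\]
Average this over $[T/2,T]$ and use \eqref{apri} and \eqref{dyad}. For
$\vt T\ge2$ we get
\begin{equation}\label{split}
N(T)\le C\sup_{T/2\le t\le T}\|S(\vt t)v(t)\|+C\vt^{1/2}N(T/2)+CT^{-1/4}A(T/2),
\end{equation}
with $C$ independent of $\vt$.

Let $a:=\ab-4\eta$, so that $1+12\eta\le a<\ab$ and $a<4\lambda$. Set
\[
M=M(T):=A(t_0)+\sup_{t_0\le t\le T}(t/t_0)^{a/4}N(t).
\]
By Proposition \ref{pro-w}\,(ii), for $t_0\le\tau\le T$,
\begin{equation}\label{AM}
A(\tau)\le CM(t_0/\tau)^{a/4},\qquad
\Delta(\tau)\le C(t_0^{-1/4}+t_0^{1/4}M)(t_0/\tau)^{3\eta}.
\end{equation}
For $2t_0\le t\le T$ and $\vt t_0\ge1$, Lemma \ref{lm-K}\,(ii) with $j=0$ and Lemma
\ref{lm-duh} now give
\[
\|S(\vt t)v(t)\|\le C\bigl\{A(t_0)+\vt^{-1}(t_0^{-1/4}+t_0^{1/4}M)M\bigr\}(t_0/t)^{a/4}.
\]
We use \eqref{split} at times beyond $4t_0$, and \eqref{apri} before. With a
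constant $C_1\ge2$ independent of $\vt$, this yields
\[
M\le C_1A(t_0)+C_1\bigl\{\vt^{1/2}+\vt^{-1}(t_0^{-1/4}+t_0^{1/4}M)\bigr\}M .
\]
Fix $\vt$ with $C_1\vt^{1/2}\le1/4$, and then $\ep_*\le\vt/(12C_1^2)$. This also
ensures $\vt t_0\ge1$. Now $M\le3C_1A(t_0)$ implies $M\le2C_1A(t_0)$. Since $M(T)$
is continuous and $M(t_0)\le2A(t_0)$, we have $M(T)\le2C_1A(t_0)$ for all $T$.

Thus \eqref{AM} gives \eqref{m1}. Since $a/4+3\eta\ge\lambda_1+\eta$, it also gives
\[
\Delta(\tau)A(\tau)\le C\Delta(t_0)A(t_0)(t_0/\tau)^{\lambda_1+\eta}.
\]
As $\lambda\ge\lambda_1$, summation in Lemma \ref{lm-duh} proves \eqref{m2}.
\end{proof}

\begin{proof}[Proof of the first estimate in \eqref{cv-tr}]
For $\alpha=1$ it is contained in Lemma \ref{lm-crit}. Let $\alpha>1$. By
Proposition \ref{pro-w}\,(iii), we can fix $t_0$ with $\Delta(t_0)\le\ep_*$. Lemma
\ref{lm-K}\,(ii) with $(j,\beta)=(0,\alpha)$ and \eqref{m2} show that
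$\|S(\vt t)v(t)\|\le C_\vt\varrho_\alpha(t)$ for large $t$. By \eqref{m1}, the last
term of \eqref{split} is $O(\varrho_\alpha(T))$. Hence, for large $T$,
\[
N(T)\le C_\vt\varrho_\alpha(T)+C\vt^{1/2}N(T/2).
\]
Since $\varrho_\alpha(T/2)\le C\varrho_\alpha(T)$, a small choice of $\vt$ shows that
$N/\varrho_\alpha$ is bounded.
\end{proof}

\subsection{Estimates in uniform norm}

\begin{lemma}\label{lm-sup}
For all large $t$,
\[
\li{\Phi(t)}\le Ct^{-1/4}N(t/4)+Ct^{1/4}N(t/4)\sup_{t/2\le s\le t}\li{\Phi(s)} .
\]
\end{lemma}

\begin{proof}
Write $N_*:=N(t/4)$. By Lemma \ref{lm-crit}, $tN_*^4\le1$ for large $t$.
Proposition \ref{pro-sm} with $s=\ell=t/4$ gives
\begin{equation}\label{pw}
\|F_x\|\le Ct^{-1/2}N_*,\qquad D_0+\li F\le Ct^{-1/4}N_*\qquad\text{on }[t/2,t].
\end{equation}
The maps $\Pi$ and $f'(V_+)$ have the same kernel. By \eqref{F}, there is thus a
constant matrix $\Lambda_3$ with
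\begin{equation}\label{PiF}
\Pi\Phi=\Lambda_3F+O\bigl(|\Phi_x|+\delta(1+\delta x)^{-1}|\Phi|+|\Phi|^2\bigr).
\end{equation}
In particular $|\Phi|\le C(|v|+|F|+|\Phi_x|)$. By \eqref{loc} and Lemma
\ref{lm-K}\,(iii),
\[
\li\Phi\le C\bigl(\li{S(1)v}+\li F+D_0\bigr).
\]
It remains to estimate $S(1)v(t)$. We use \eqref{duh} with $h=1$ and $t_0=t/2$,
so that $1\le\sigma\le t$. The first term of \eqref{duh} is bounded by
$Ct^{-1/4}N_*$. In \eqref{integrand} we replace $\Pi\Phi$ by $\Lambda_3F$. By
\eqref{PiF}, the only new error is $O(K_2|\Phi_y|)$. Put
\[
J(\sigma,x):=\sigma^{-1}[x]_\sigma(1+x/\sqrt\sigma)^{-2}.
\]
By scaling, $\int_0^\infty J\,d\sigma$ is a finite constant independent of $x$.

\emph{The error terms.} Since $|\Phi|\le C\jy^{1/2}D_0$ and $\jy^{-3/8}\in L^4$,
\begin{gather*}
\int K_2\bigl(|\Phi_y|+\jy^{-7/8}|\Phi|\bigr)dy\le C\sigma^{-9/8}D_0,\qquad
\int K_1e^{-cy}|\Phi|\,dy\le CJD_0,\\
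\int K_1|\Phi|^2dy\le C\sigma^{-3/4}N_*\li\Phi .
\end{gather*}

\emph{The terms containing $F$.} Write $F=F(s,0)+\mathring F$. Integration by
parts and Hardy's inequality $\|\mathring F/y\|\le2\|F_y\|$ give
\[
\Bigl|\int K_{yy}\mathring F\,dy\Bigr|+\Bigl|\int\frac{K_y}y\mathring F\,dy\Bigr|
\le C\sigma^{-3/4}\|F_y\| .
\]
The coefficients of $F(s,0)$ satisfy
\[
\Bigl|\int K_{yy}\,dy\Bigr|=|K_y(\sigma,x,0)|\le CJ,
\]
and, if $k=2$,
\[
\Bigl|\int\frac{K_y}y\,dy\Bigr|=\int\frac K{y^2}\,dy\le
C\sigma^{-3/2}[x]_\sigma\int\frac{e^{-c(x-y)^2/\sigma}}{(1+y/\sqrt\sigma)^2}\,dy\le CJ .
\]
Integrating all these bounds in $\sigma$ and using \eqref{pw}, we obtain the
lemma.
\end{proof}

\begin{proof}[Proof of the second estimate in \eqref{cv-tr}]
Let $X(t):=(1+t)^{1/4}\li{\Phi(t)}/\varrho_\alpha(t)$, which is locally bounded.
Lemmas \ref{lm-sup} and \ref{lm-crit} and the first estimate in \eqref{cv-tr}
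give $X(t)\le C+o(1)\sup_{[t/2,t]}X$ as $t\to\infty$. Hence $X$ is bounded, and
Theorem \ref{th-cv} is proved.
\end{proof}

\section{Asymptotic profile and optimality}\label{sec-pr}

\subsection{Proof of Theorem \ref{th-pr}}

Here $\alpha>\as$, so $\lambda_1=\as/4$. Theorem \ref{th-cv} and Proposition
\ref{pro-w}\,(ii) with $a=\as$ give $A(t)\le Ct^{-\as/4}$.

\smallskip\noindent\underline{\bf Step 1}.
For $\xi\in L^2_\alpha$ we have
\[
t^{\as/4}\Bigl\|S(t)\xi-W(t)\int y^{k+1}\xi\,dy\Bigr\|\to0 .
\]
For compactly supported $\xi$, this follows from \eqref{K} by dominated
convergence in the variable $x/\sqrt t$. The general case follows by density,
since Lemma \ref{lm-K}\,(ii) applies and the moment is continuous on
$L^2_\alpha$. Let $m(t_0):=\int y^{k+1}v(t_0,y)\,dy$. For large $t_0$ and
$0<\vt\le1$, \eqref{m2} now gives
\[
\limsup_{t\to\infty}t^{\as/4}\|S(\vt t)v(t)-m(t_0)W((1+\vt)t)\|\le C\vt^{-1}\Delta(t_0).
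\]
With $\vt=1$ we find $|m(t_0)-m(t_1)|\le C(\Delta(t_0)+\Delta(t_1))$. So the limit $m$
exists, and
\begin{equation}\label{long}
t^{\as/4}\|S(\vt t)v(t)-mW((1+\vt)t)\|\to0\qquad\text{for each }\vt\in(0,1].
\end{equation}

\noindent\underline{\bf Step 2}.
Put $\Phi^T(s,x):=T^{(\as+1)/4}\Phi(Ts,\sqrt Tx)$, and define $v^T$ in the same way.
This scaling leaves $W$ invariant. By \eqref{vPhi}, \eqref{dyad} and Lemma
\ref{lm-K}\,(iii),
\[
\limsup_{T\to\infty}\int_{1/2}^1\|\Phi^T(s)-(S(\vt s)v^T(s))\br\|^2ds\le C\vt .
\]
Using \eqref{long} and letting $\vt\to0$, we get
\begin{equation}\label{mean}
\Phi^T\to mW\br\quad\text{in }L^2((1/2,1)\times\R_+).
\end{equation}
The family $v^T(1)$ is bounded in $L^2$. By \eqref{long}, each weak limit $\xi$
satisfies $S(\vt)\xi=mW(1+\vt)$. The operators $S(\vt)$ are uniformly bounded on
$L^2$. By Lemma \ref{lm-K}\,(iii), scaling and the density of $H^1_0$, they tend
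strongly to the identity as $\vt\to0$. Thus $v^T(1)\rightharpoonup mW(1)$.

\smallskip\noindent\underline{\bf Step 3}.
Let $H_+(\Phi):=(R\vp^2+\psi^2+\cv\chi^2)/2$. Then $H_+(\br)=1$, and the associated
bilinear form satisfies $H_+(\Phi,\br)=\bl\cdot U'(V_+)\Phi$. Hence
\begin{align*}
w_0\rho\cE&=H_+(\Phi)+O(\jx^{-1}+|\Phi|)|\Phi|^2,\\
v&=H_+(\Phi,\br)+O(\jx^{-1}+|\Phi|)|\Phi| .
\end{align*}
By \eqref{cv-tr}, the errors are $o(t^{-\as/2})$ in $L^1$ and $o(t^{-\as/4})$ in
$L^2$, respectively. By Lemma \ref{lm-w}, the value of $\int w_0\rho\cE\,dx$ at
time $T$ does not exceed its mean over $[(1-\vt)T,T]$. Using \eqref{mean} and
letting $\vt\to0$, we get
\[
\limsup_{T\to\infty}\int H_+(\Phi^T(1))\,dx\le m^2\|W(1)\|^2 .
\]
By Step 2, $H_+(\Phi^T(1),\br)\rightharpoonup mW(1)$. Expanding the square, we
conclude that $\int H_+(\Phi^T(1)-mW(1)\br)\,dx\to0$. This is the assertion.
\qed

\subsection{Proof of Theorem \ref{th-op}\,(ii)}

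We may assume $\alpha>1$. Indeed, an example for the parameters $(1+2b,b/2)$ is
also one for $(1,b)$. Take a smooth function $\xi\ge0$, $\xi\not\equiv0$, which
vanishes on $[0,1]$. If $\alpha>\as$, let it have compact support. If
$\alpha\le\as$, let
\[
\xi(y)=y^{-(\alpha+1)/2}(\log y)^{-1/2-b}\qquad\text{for large }y .
\]
In both cases $\xi\in H^1\cap L^2_\alpha$. The problem is autonomous, so we may
prescribe the data at a time $t_0\ge1$. We choose
\[
\Phi(t_0,x):=\vt\,t_0^{-1/2}\xi(x/\sqrt{t_0})\,\br .
\]
These data are admissible, since they coincide with $\Vt$ near $x=0$. They
satisfy
\[
N(t_0)+|\Phi(t_0)|_1\le C\vt,\qquad A(t_0)\le C\vt t_0^{-1/4},\qquad
\Delta(t_0)\le t_0^{-1/4}+C\vt .
\]
For small $\vt$ and large $t_0$, the assumptions of Theorem \ref{th-cv}\,(ii) and
Proposition \ref{pro-main} hold. The proof of that proposition involves only
times $t\ge t_0$, and its constants do not depend on $\vt$ or $t_0$.

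Since $\Pi\Phi(t_0)=0$, we have $v(t_0)=(1+O(\ep))\psi(t_0)\ge\psi(t_0)/2\ge0$. By
\eqref{K}, $K(2t-t_0,x,y)\ge ct^{-n/2}xy^{k+1}$ for $x,y\le\sqrt t$ and $t\ge t_0$.
Hence \eqref{m2} with $h=t$ yields
\begin{multline*}
\|S(t)v(t)\|_{L^2(0,\sqrt t)}\\
\ge\vt t_0^{-1/4}\Bigl\{c\Bigl(\frac{t_0}t\Bigr)^{\as/4}
\int_0^{\sqrt{t/t_0}}y^{k+1}\xi\,dy
-C(t_0^{-1/4}+\vt)\Bigl(\frac{t_0}t\Bigr)^{\lambda_1}\Bigr\}.
\end{multline*}
The operators $S(t)$ are uniformly bounded on $L^2$ and on $L^\infty$. So the
left-hand side is at most $C\min\{\|\Phi(t)\|,t^{1/4}\li{\Phi(t)}\}$.

If $\alpha>\as$, then $\lambda_1=\as/4$ and the integral is a positive constant for
large $t$. The first term in braces dominates once $t_0^{-1/4}+\vt$ is fixed
small enough. Theorem \ref{th-pr} then forces $m\ne0$. If $\alpha=\as$, the first
term is of order $t^{-\as/4}(\log t)^{1/2-b}$ and dominates for large $t$. If
$\alpha<\as$, it is of order $t^{-\alpha/4}(\log t)^{-1/2-b}$, and it dominates
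because $\lambda_1>\alpha/4$. Shifting time by $t_0$ completes the proof.
\qed

\end{document}
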